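\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\LP}{\Lambda^*\Phi}
\newcommand{\LV}{\Lambda^*V}
\newcommand{\hd}{\hat\delta}
\newcommand{\ov}{\overline}

\begin{document}

\title[Sh-Lie Algebras from Closure]
{Sh-Lie Algebras from the Closure of Gauge Transformations: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When gauge parameters act in a field dependent way, they need not form a Lie
algebra. Fulp, Lada and Stasheff showed that parameters and fields together
form an sh-Lie algebra, provided that the transformations close and that field
dependent parameters act faithfully. Their proof first constructs a Lie algebra
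of field dependent parameters and then matches its Jacobi identity with the
sh-Lie relations. We give a proof which needs neither step. The relations with
two parameters restate closure, and those with three follow because the
coderivation involved commutes with its own square.
\end{abstract}

\maketitle

\section{Introduction}

In Yang-Mills theory, the commutator of two infinitesimal gauge transformations
is the transformation attached to the Lie bracket of their parameters. In their
study of higher spin particles, Berends, Burgers and van Dam \cite{BBvD} asked
for less. The commutator must again be a gauge transformation, but its parameter
may depend on the fields. Fulp, Lada and Stasheff \cite{FLS} named this
condition the BBvD hypothesis. Their main result \cite[Theorem 2]{FLS} is that,
if it holds and field dependent parameters act faithfully, then the Taylor
coefficients of the transformations and of the structure functions are the
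operations of an sh-Lie ($L_\infty$) algebra.

There are two families of relations to prove, involving two and three gauge
parameters respectively. The first is the BBvD hypothesis itself, so the
difficulty lies in the second. It is handled in \cite{FLS} in three stages. A
bracket is defined on field dependent parameters and shown, by a long coalgebra
calculation, to be preserved by the gauge action. The Jacobi identity is then
pulled back along the action. Finally the relations with three parameters are
expanded and recognized as cases of that identity.

Later treatments in the language of Lie algebroids follow the same route.
Barnich \cite{Ba} obtains the Jacobi identity for field dependent parameters
from that for vector fields and from irreducibility. Kiselev and van de Leur
\cite{KvdL}, extending Vaintrob's correspondence \cite{Va} to jet spaces, prove
that the associated odd vector field has square zero by expanding the cubic part
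of its square and comparing it with the Jacobi identity.

The purpose of this paper is to remove all three stages. Let $D$ be the
proposed structure, $\ov D$ its coderivation and $R=D\ov D$ the map which has to
vanish. We read $D\ov D\,\ov D$ in two ways:
$$D\ov R=R\ov D.$$
On three parameters, the right side is zero by closure, while the left side is
the gauge transformation whose parameter is $R$. Faithfulness gives $R=0$. No
bracket of field dependent parameters is introduced, no Jacobi identity is used,
and the relations with three parameters are never expanded.

The ingredients are not new. The displayed equation is the Bianchi identity, by
which one shows that obstructions are cocycles in deformation theory \cite{Ge}
and in BRST theory \cite{HT}. In ghost notation, with
$s\phi^i=T^i_\alpha(\phi)c^\alpha$ and $s^2\phi^i=0$, our use of it corresponds
to the manipulation $0=s^3\phi^i=T^i_\alpha\,s^2c^\alpha$, for which we claim no
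priority. Obstruction arguments of this kind also enter the construction of Lie
$\infty$-algebroids on resolutions \cite{LLS,LL}. The description of closure as
the vanishing of one component of the square is known for almost Lie algebroids
\cite{BG}. Our contribution is to observe that this identity replaces the Lie
theoretic part of the argument of \cite{FLS} altogether, for arbitrary modules
of fields and parameters.

Section 2 fixes conventions and proves the one standard fact about coderivations
that we need. Section 3 states the BBvD hypothesis, and Section 4 contains the
theorem and its proof. The remaining sections are complements. Section 5 treats
the variant in which a Jacobi identity is assumed instead of faithfulness, and
recovers the preliminary theorem of \cite{FLS}. Section 6 shows by an example
that faithfulness on constant parameters alone is not enough.

\section{The framework}

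Throughout, $k$ is a field of characteristic $0$ or any commutative algebra over
such a field. Tensor products and linear maps are over $k$, and modules need not
be free or finitely generated.

For a graded module $V$, let $\LV$ be the graded symmetric algebra, with unit
$1$ and with product written as juxtaposition. Its coproduct
$\Delta x=\sum x'\otimes x''$ is the sum, with Koszul signs, over all ways of
dividing the factors of a monomial $x$ into two possibly empty groups. It is
coassociative and graded cocommutative, and we write
$\sum x'\otimes x''\otimes x'''$ for its iterate. A homogeneous linear map
$f:\LV\to V$ determines the coderivation
$$\ov f(x)=\sum f(x')\,x'',$$
whose component in $V$ is $f$. Composition of maps is also written as
juxtaposition. The Gerstenhaber bracket is
$[f,g]=f\ov g-(-1)^{|f||g|}g\ov f$.

\begin{lemma}\label{lem}
We have $\ov{[f,g]}=\ov f\,\ov g-(-1)^{|f||g|}\,\ov g\,\ov f$. In particular,
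if $D$ is odd and $R=D\ov D$, then $\ov R=\ov D\,\ov D$.
\end{lemma}

\begin{proof}
When $\ov f$ is applied to $g(x')x''$, the factor $g(x')$ either is or is not
among the arguments of $f$. Thus
$$\ov f\,\ov g(x)=\sum f\big(g(x')x''\big)\,x'''
+\sum(-1)^{|f|(|g|+|x'|)}g(x')f(x'')\,x'''.$$
The first sum is the coderivation of $f\ov g$ applied to $x$. By commutativity
and cocommutativity, exchanging $f$ and $g$ multiplies the second sum by
$(-1)^{|f||g|}$, so it cancels in the commutator. For the last claim take
$f=g=D$ and divide by $2$.
\end{proof}

Let $(\LL,\partial)$ be a cochain complex and let $V={\downarrow}\LL$, so that
$V_n=\LL_{n+1}$. An {\em sh-Lie structure} on $\LL$ is a linear map
$D:\LV\to V$ of degree $+1$ with $D(1)=0$, $D|_V=\partial$ and
$$D\ov D=0.$$
This is the form of the definition \cite{LS,LM} in which the theorem of
\cite{FLS} is stated.

\section{Field dependent gauge transformations}

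Let $\Xi$ and $\Phi$ be modules, whose elements are called {\em parameters} and
{\em fields}. We form $\LP$ with $\Phi$ in degree $0$, and $F$ always denotes an
element of $\LP$. The gauge transformations are given by a linear map
$$\delta:\Xi\to\Hom(\LP,\Phi),\qquad \xi\mapsto\delta_\xi .$$
The module of {\em field dependent parameters} is $P=\Hom(\LP,\Xi)$. It acts
through the map
$$\hd:P\to\Hom(\LP,\Phi),\qquad \hd(\pi)(F)=\sum\delta_{\pi(F')}(F'').$$
A bilinear map $C:\Xi\times\Xi\to P$ satisfies the {\em BBvD hypothesis} if
\begin{equation}\label{closure}
[\delta_\xi,\delta_\eta]=\hd\,C(\xi,\eta)\qquad\text{for all }\xi,\eta\in\Xi.
\end{equation}
The left side is skew in $\xi$ and $\eta$, so $C$ is skew whenever $\hd$ is
injective.

\section{Closure implies the sh-Lie relations}

\begin{definition}
Let $\LL$ be the complex with $\LL_0=\Xi$, $\LL_1=\Phi$, no other terms, and
$\partial\xi=\delta_\xi(1)$. In $V={\downarrow}\LL$, parameters have degree $-1$
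and fields have degree $0$. For $C$ skew, define $D:\LV\to V$, of degree $+1$,
by
$$D(\xi F)=\delta_\xi(F),\qquad D(\xi\eta F)=C(\xi,\eta)(F),$$
and by $D=0$ on monomials with no parameter or with more than two.
\end{definition}

\begin{thm}[Fulp, Lada and Stasheff]\label{main}
If the BBvD hypothesis holds and $\hd$ is injective, then $D$ is an sh-Lie
structure on $\LL$.
\end{thm}

\begin{proof}
Put $R=D\ov D$. This map has degree $2$ and $V$ lies in degrees $-1$ and $0$, so
$R$ can be nonzero only on monomials with two or three parameters. For two
parameters, the definition of $\ov D$ reads
$$\ov D(\xi\eta F)=\sum C(\xi,\eta)(F')\,F''
+\eta\,\ov{\delta_\xi}(F)-\xi\,\ov{\delta_\eta}(F).$$
Applying $D$ and using (\ref{closure}), we get
\begin{equation}\label{two}
R(\xi\eta F)=\big(\hd\,C(\xi,\eta)-[\delta_\xi,\delta_\eta]\big)(F)=0.
\end{equation}

Now fix $\omega=\xi_1\xi_2\xi_3$ and define $J\in P$ by $J(F)=R(\omega F)$.
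Since $R$ vanishes on monomials with fewer than three parameters,
$\ov R(\omega F)=\sum J(F')\,F''$. Hence, by Lemma \ref{lem},
\begin{equation}\label{three}
\hd(J)(F)=D\ov R(\omega F)=D\ov D\,\ov D(\omega F)=R\ov D(\omega F)=0.
\end{equation}
The last equality is (\ref{two}), for $\ov D(\omega F)$ has degree $-2$ and so
is a sum of monomials with two parameters. As $\hd$ is injective, $J=0$.
Therefore $R=0$.
\end{proof}

\section{The bracket of field dependent parameters}

In this section $C$ is skew and satisfies (\ref{closure}), but $\hd$ need not be
injective. Equations (\ref{two}) and (\ref{three}) remain valid, since their
proofs used nothing more. The bracket on $P$ introduced in \cite{FLS} is
$$[\pi,\rho]_P=\pi\,\ov{\hd(\rho)}-\rho\,\ov{\hd(\pi)}+\hat C(\pi,\rho),$$
where $\hat C(\pi,\rho)(F)=\sum C\big(\pi(F'),\rho(F'')\big)(F''')$. A
parameter $\xi$ is identified with the {\em constant} in $P$ which sends $1$ to
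$\xi$ and all nonempty products of fields to $0$.

A remark in \cite{FLS} points out that the Jacobi identity for this bracket can
serve as the hypothesis in place of injectivity. That version requires only a
translation of the new hypothesis, which we make as in \cite{FLS}.

\begin{corollary}\label{cor}
The map $D$ is an sh-Lie structure if and only if $[\ ,\ ]_P$ satisfies the
Jacobi identity on every triple of constants. This is the case if $\hd$ is
injective on some submodule $P_0\subset P$ which contains the constants and is
closed under the bracket.
\end{corollary}

\begin{proof}
A constant vanishes on the image of every coderivation. Therefore
$[\xi,\eta]_P=C(\xi,\eta)$ and
$[\pi,\xi]_P=\pi\,\ov{\delta_\xi}+\hat C(\pi,\xi)$. Applying $D$ to
$$\ov D(\omega F)=\sum_{\rm cyclic}\Big(\xi_1\xi_2\,\ov{\delta_{\xi_3}}(F)
+\sum C(\xi_1,\xi_2)(F')\,\xi_3F''\Big)$$
gives $J=\sum_{\rm cyclic}[[\xi_1,\xi_2]_P,\xi_3]_P$. With (\ref{two}), this
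proves the first claim. It also shows that $J\in P_0$, so the second claim
follows from (\ref{three}).
\end{proof}

\noindent{\bf Remark:} In \cite{FLS} the coalgebra on $\Phi$ may be formed over
a commutative $k$-algebra $\mathcal A$. If all the data are $\mathcal A$-linear,
we simply take $\mathcal A$ as the ground ring. If $\delta$ is only $k$-linear,
we regard all the operations as $k$-multilinear, evaluating them on $1$ and on
products of fields by the same formulas. The space of field dependent parameters
on which \cite{FLS} takes the bracket to be defined and $\hd$ to be injective
then supplies $P_0$. So the use of a single ground ring loses nothing.

\medskip

The preliminary result \cite[Theorem 1]{FLS} has not been used anywhere above.
For completeness we recover it, by recognizing $[\ ,\ ]_P$ as a derived bracket,
as is customary for Lie algebroids \cite{KS}.

\begin{prop}
The map $\hd$ preserves brackets. If $D$ is an sh-Lie structure, in particular
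if $\hd$ is injective, then $P$ is a Lie algebra.
\end{prop}

\begin{proof}
Extension by zero identifies $P$ with the maps $\LV\to V$ of degree $-1$. Put
$L_\pi=[D,\pi]=D\ov\pi+\pi\ov D$. From the definitions,
$$L_\pi(F)=\hd(\pi)(F),\qquad
L_\pi(\xi F)=\sum C\big(\pi(F'),\xi\big)(F'')+\pi\,\ov{\delta_\xi}(F).$$
Since $\sum\ov{\delta_{\rho(F')}}(F'')=\ov{\hd(\rho)}(F)$, the second formula
gives $L_\pi\ov\rho=\hat C(\pi,\rho)+\pi\,\ov{\hd(\rho)}$. With the first, this
yields $[L_\pi,\rho]=[\pi,\rho]_P$.

By Lemma \ref{lem}, the Gerstenhaber bracket is a graded Lie bracket. Hence
$[D,L_\pi]=[R,\pi]$ and
\begin{equation}\label{derived}
L_{[\pi,\rho]_P}=[D,[L_\pi,\rho]]=[[R,\pi],\rho]+[L_\pi,L_\rho].
\end{equation}
By (\ref{two}), $R$ takes values in $\Xi$, as do $\pi$ and $\rho$. So
$[[R,\pi],\rho]$ takes values in $\Xi$ and, having degree $0$, vanishes on
$\LP$. Restricting (\ref{derived}) to $\LP$ gives
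$\hd[\pi,\rho]_P=[\hd(\pi),\hd(\rho)]$.

If $R=0$, the bracket of (\ref{derived}) with $\sigma\in P$ is
$$[[\pi,\rho]_P,\sigma]_P=[\pi,[\rho,\sigma]_P]_P-[\rho,[\pi,\sigma]_P]_P,$$
which is the Jacobi identity. The bracket is skew because $C$ is skew and
$\Delta$ is cocommutative.
\end{proof}

\section{An example on the line}

The remark after Theorem 2 in the arXiv version of \cite{FLS} also asserts that
injectivity of $\delta$ implies that of $\hd$. This is not so in general, and
Theorem \ref{main} fails if only $\delta$ is assumed injective.

Let $\Phi$ be free on one element $e$, and identify a linear map $f$ on $\LP$
with the series $\sum_n f(e^n)\,t^n/n!$. Then $\Hom(\LP,\Phi)=k[[t]]$, with
$f\ov g=g\,df/dt$, and $\hd$ is the $k[[t]]$-linear extension of $\delta$. Let
$\Xi$ have basis $a,b,c$ and put
$$\delta_a=1,\qquad\delta_b=t,\qquad\delta_c=t^2.$$
The map $\delta$ is injective, but $\hd(b-ta)=0$. The commutators are
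$[\delta_a,\delta_b]=-1$, $[\delta_a,\delta_c]=-2t$ and
$[\delta_b,\delta_c]=-t^2$. Thus (\ref{closure}) holds for the skew map given by
$$C(a,b)=-a,\qquad C(a,c)=-2b,\qquad C(b,c)=-tb.$$
For this choice $\ov D(abc)=bce-ac$, and so
$$D\ov D(abc)=-b+2b=b\neq0.$$

If we choose $C(b,c)=-c$ instead, then (\ref{closure}) still holds and $C$ is
the field independent bracket of $\mathfrak{sl}_2$. Corollary \ref{cor} applies,
and we obtain the strict differential graded Lie part of the familiar action of
$\mathfrak{sl}_2$ on the line together with one ternary operation,
$D(cee)=2e$, which records the quadratic transformation $\delta_c$.

\begin{thebibliography}{99}

\bibitem{Ba} G. Barnich, {\em A note on gauge systems from the point of view of
Lie algebroids}, AIP Conf. Proc. {\bf 1307} (2010); arXiv:1010.0899.

\bibitem{BBvD} F. A. Berends, G. J. H. Burgers and H. van Dam, {\em On the
theoretical problems in constructing interactions involving higher-spin massless
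particles}, Nucl. Phys. B {\bf 260} (1985), 295--322.

\bibitem{BG} A. J. Bruce and J. Grabowski, {\em Pre-Courant algebroids}, J.
Geom. Phys. {\bf 142} (2019); arXiv:1608.01585.

\bibitem{FLS} R. Fulp, T. Lada and J. Stasheff, {\em Sh-Lie algebras induced by
gauge transformations}, Comm. Math. Phys. {\bf 231} (2002), 25--43;
arXiv:math/0012106.

\bibitem{Ge} M. Gerstenhaber, {\em On the deformation of rings and algebras},
Ann. of Math. {\bf 79} (1964), 59--103.

\bibitem{HT} M. Henneaux and C. Teitelboim, {\em Quantization of Gauge Systems},
Princeton University Press, 1992.

\bibitem{KvdL} A. V. Kiselev and J. W. van de Leur, {\em Variational Lie
algebroids and homological evolutionary vector fields}, Theoret. and Math. Phys.
{\bf 167} (2011); arXiv:1006.4227.

\bibitem{KS} Y. Kosmann-Schwarzbach, {\em Derived brackets}, Lett. Math. Phys.
{\bf 69} (2004), 61--87.

\bibitem{LM} T. Lada and M. Markl, {\em Strongly homotopy Lie algebras}, Comm.
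Algebra {\bf 23} (1995), 2147--2161.

\bibitem{LS} T. Lada and J. Stasheff, {\em Introduction to sh Lie algebras for
physicists}, Internat. J. Theoret. Phys. {\bf 32} (1993), 1087--1103.

\bibitem{LLS} C. Laurent-Gengoux, S. Lavau and T. Strobl, {\em The universal Lie
$\infty$-algebroid of a singular foliation}, Doc. Math. {\bf 25} (2020);
arXiv:1806.00475.

\bibitem{LL} C. Laurent-Gengoux and R. Louis, {\em Lie-Rinehart algebras
$\simeq$ acyclic Lie $\infty$-algebroids}, J. Algebra {\bf 594} (2022);
arXiv:2106.13458.

\bibitem{Va} A. Yu. Vaintrob, {\em Lie algebroids and homological vector
fields}, Russian Math. Surveys {\bf 52} (1997), 428--429.

\end{thebibliography}

\end{document}
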